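\documentclass[pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{braket}
\newcommand{\nn}{\nonumber}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Recovering Twisted Light from Atomic Polarization in Higher-Multipole Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atom excited on a dipole transition copies the local spin density matrix of the light. For higher multipoles no such relation exists at a single point. We show that a correspondence returns when the atomic state is known as a function of position. For $S\to D$ transitions we derive an exact, stable formula for the spin density matrix of the \emph{magnetic} field, valid for any beam shape and degree of coherence, and show that the electric one is in general not determined. For $S\to F$ and all higher transitions, both matrices are determined for finite-power and Bessel beams. For a coherent beam of finite power, the normalized atomic polarization in any transition beyond the dipole determines the entire field, including its intensity and phase profiles, up to one complex constant. The last statement is false for dipole transitions.
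\end{abstract}
\maketitle

\section{Introduction}

Twisted light is a superposition of plane waves that travel in different directions. Its field has three independent components, and their relative sizes and phases vary across the beam. A trapped atom can be localized to much less than a wavelength, which makes it a natural probe of this structure.

The local polarization is described by a $3\times3$ spin density matrix,
\be
\rho^{E}_{\lambda\lambda'}(\vec r\,)=
\frac{\langle E_\lambda E^*_{\lambda'}\rangle}{\langle|\vec E|^2\rangle},
\ee
which contains three vector and five tensor polarizations. The magnetic field has its own matrix $\rho^B$. Afanasev, Carlson, and Wang~\cite{ACW} showed that an $S\to P$ transition transfers $\rho^E$ to the atom, and found that this one-to-one relation is lost for $S\to D$, $S\to F$, and higher transitions. This leaves the question of what those transitions do reveal about the light.

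Higher multipoles are the ones that pass orbital angular momentum to a bound electron~\cite{Babiker}. Twisted light has been used to drive both quadrupole~\cite{Schmiegelow,AfanasevNJP} and octupole~\cite{Lange} transitions, and quadrupole couplings have been mapped across a tight focus~\cite{Leindecker}. The theory that predicts the atomic response to a given beam is well developed~\cite{Scholz,Solyanik,Verde,Forbes}. In the opposite direction, intensity and polarization have been measured with an ion on a dipole line~\cite{Kotibhaskar}, and atomic populations have been proposed as probes of mode purity and of the optical magnetic field in particular beams~\cite{Schmidt}. A related mathematical problem is to recover a scalar Helmholtz field from its modulus~\cite{Jaming}. We know of no general inversion for transitions beyond the dipole.

Here we obtain such an inversion for every multipole order. Results 1 and 2 below recover the spin density matrices of partially coherent light. Result 3 recovers a coherent field from the atomic polarization alone. Explicit pairs of beams then show where these statements stop being true.

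\section{Twisted Photons and Atomic Polarization Maps}

\subsection{Formalism}

As in Ref.~\cite{ACW}, we treat a localized atom in first-order perturbation theory, with an electric transition from an $S$ state to a level of angular momentum $\ell$. The light is a monochromatic solution of the free Maxwell equations in all space, and we use units in which $|\vec k|=\omega=1$.

Take a plane wave $\vec\epsilon\, e^{i\vec k\cdot\vec r}$ with direction $(\theta,\phi)$ and helicity amplitudes $a_\Lambda$. Apart from a constant atomic factor, the amplitude for reaching the sublevel $m$ is~\cite{Scholz,ACW}
\be
\label{eq:pw}
\psi_m=e^{i\vec k\cdot\vec r}\,e^{-im\phi}\sum_{\Lambda=\pm1}d^{(\ell)}_{m\Lambda}(\theta)\,a_\Lambda .
\ee
By the Clebsch-Gordan series, this is $\psi=T_\ell(\vec k)\vec\epsilon\,e^{i\vec k\cdot\vec r}$, where
\be
\label{eq:T}
[T_\ell(\vec k)\vec\epsilon\,]_m=\sqrt{\frac{8\pi}{\ell+1}}\sum_\lambda
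C^{\ell m}_{\ell-1,m-\lambda;1\lambda}Y^*_{\ell-1,m-\lambda}(\vec k)\,\epsilon_\lambda .
\ee
We regard $T_\ell$ as a homogeneous polynomial of degree $\ell-1$ in $\vec k$. It maps the transverse vectors isometrically onto the space $V_{\vec k}$ spanned by the two states with $\vec S\cdot\vec k=\pm1$, where $\vec S$ denotes the spin-$\ell$ matrices.

For a general field $\psi=T_\ell(-i\nabla)\vec E$. Linear differential identities that hold for all plane waves then hold for every field. Indeed, if a polynomial matrix $A(\vec k)$ annihilates transverse vectors on the unit sphere, then $A(\vec k)(1-\vec k\vec k^{T})$ is divisible by $\vec k^2-1$. In particular,
\be
\label{eq:inverse}
\vec E=T_\ell^\dagger(-i\nabla)\psi ,
\ee
and
\be
\label{eq:L}
L(-i\nabla)\psi=0,\qquad
L(\vec k)=\begin{pmatrix}\vec k^2-1\\ (\vec S\cdot\vec k)^2-1\end{pmatrix}.
\ee

Equation~\eqref{eq:inverse} does not solve our problem, since the density matrix of the excited level does not contain the phase of $\psi(\vec r\,)$. The observables are
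\be
R^{(\ell)}(\vec r\,)=\langle\psi\psi^\dagger\rangle,\qquad
\rho^{(\ell)}=R^{(\ell)}/\tr R^{(\ell)} .
\ee
Here $\tr R^{(\ell)}$ is proportional to the excitation probability, and $\rho^{(\ell)}$ is the spin density matrix of the atom. Likewise we put $R^E=\langle\vec E\vec E^\dagger\rangle$ and $R^B=\langle\vec B\vec B^\dagger\rangle$. In our phase convention the dipole result of Ref.~\cite{ACW} reads $R^{(1)}=R^E$.

The brackets allow for partial coherence. We write
\be
\label{eq:Gamma}
\langle\vec E(\vec r_1)\vec E^\dagger(\vec r_2)\rangle=
\int e^{i(\vec k_1\cdot\vec r_1-\vec k_2\cdot\vec r_2)}\,d\Gamma(\vec k_1,\vec k_2),
\ee
where $\Gamma$ is a finite matrix-valued measure on pairs of directions. Each matrix $R$ is linear in $\Gamma$ and has the form
\be
R(\vec r\,)=\int e^{i\vec q\cdot\vec r}\,d\hat R(\vec q\,),\qquad \vec q=\vec k_1-\vec k_2 .
\ee
It is analytic in $\vec r$, so its values on any open set fix it everywhere.

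A beam has \emph{finite power} if $\vec E=\int\vec\epsilon(\vec k)e^{i\vec k\cdot\vec r}d\Omega$ with $\langle\int|\vec\epsilon\,|^2d\Omega\rangle<\infty$. We call $\Gamma$ \emph{regular} if, for each number $t$, the pairs with $|\vec q\,|=t$ carry no weight in $|\Gamma|$. Finite-power beams are regular. So are finite superpositions and mixtures of coaxial Bessel beams, because on two given cones $|\vec q\,|=t$ fixes $\cos(\phi_1-\phi_2)$.

Two extensions need no separate treatment. For magnetic multipoles one interchanges the roles of $\vec E$ and $\vec B$. For an $E\ell$ transition $J_i\to J_f=J_i+\ell$, such as $S_{1/2}\to D_{5/2}$ in Ca$^+$ or $S_{1/2}\to F_{7/2}$ in Yb$^+$, the Wigner-Eckart theorem gives the excited-state matrix $R_f$ as the projection of $R^{(\ell)}\otimes\rho_i$ onto spin $J_f$. Hence
\be
\braket{\hat n|R_f|\hat n}=\braket{\hat n|R^{(\ell)}|\hat n}\braket{\hat n|\rho_i|\hat n},
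\ee
where each $\ket{\hat n}$ is the state of maximal projection along $\hat n$. The last factor is nonzero on a dense set of directions, and such diagonal elements determine a matrix. Thus $R_f$ gives $R^{(\ell)}$ for any known initial state $\rho_i$.

\subsection{An Exact Transfer Formula for $S\to D$ Transitions}

Let $Q_{ab}=\frac12\{S_a,S_b\}-\frac13\ell(\ell+1)\delta_{ab}$. To each $5\times5$ matrix $X$ assign the unique $3\times3$ matrix $\mathcal C[X]$ with
\begin{align}
\label{eq:C}
\tr\mathcal C[X]&=\tr X,\nn\\
\tr(\mathcal C[X]S_a)&=\tr(XS_a),\\
\tr(\mathcal C[X]Q_{ab})&=-\tfrac13\tr(XQ_{ab}).\nn
\end{align}
The operators have spin 1 on the left and spin 2 on the right.

First take two plane waves with the same direction $\hat z$ and arbitrary polarizations. For each of them $\psi=\sum a_\Lambda\ket{2,\Lambda}$ and $\vec B=-i\sum\Lambda a_\Lambda\ket{1,\Lambda}$. The $Q_{ab}$ are spanned by $Q_{zz}$, $\{S_z,S_\pm\}$, and $S_\pm^2$. Between states with $\Lambda=\pm1$, the only nonzero matrix elements in Eq.~\eqref{eq:C} are those of $1$ and $S_z$, which do not depend on $\ell$, and
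\begin{align}
\braket{\Lambda|Q_{zz}|\Lambda}&=1-\tfrac13\ell(\ell+1),\nn\\
\braket{\pm1|S_\pm^2|\mp1}&=\ell(\ell+1).
\end{align}
For $\ell=2$ these are $-1$ and $6$. For the magnetic field they are $\frac13$ and $-2$, the last sign coming from the factors $\Lambda$ in $\vec B$. Both ratios equal $-\frac13$, and therefore
\be
\label{eq:same}
\vec B_1\vec B_2^\dagger=\mathcal C[\psi_1\psi_2^\dagger]\qquad(\vec k_1=\vec k_2).
\ee
This coincidence between $E2$ and $M1$ radiation in a single direction is familiar from $\gamma$-ray polarimetry~\cite{Fagg}.

Structured light also contains interference between different directions. A reflection reduces it to the case just treated. The reflection in the plane normal to $\vec q$ sends $\vec k_2$ to $\vec k_1$, and it is the product of an inversion and a rotation by $\pi$ about $\vec q$. Both $T_2(\vec k)\vec\epsilon$ and $\vec B=\vec k\times\vec\epsilon$ are even under inversion. Reflecting the second wave therefore multiplies its two amplitudes by
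\be
U_{\vec q}=\exp(i\pi\vec S\cdot\vec q/|\vec q\,|)=U_{\vec q}^\dagger=U_{\vec q}^{-1},
\ee
taken with the appropriate spin. We set $U_0=1$. Applying Eq.~\eqref{eq:same} to the first wave and the reflected second wave gives $\vec B_1\vec B_2^\dagger U_{\vec q}=\mathcal C[\psi_1\psi_2^\dagger U_{\vec q}]$. The coefficients in this relation depend on the pair only through $\vec q$, so it can be integrated against $\Gamma$.

\medskip\noindent
{\bf Result 1.} {\it For every field of the form \eqref{eq:Gamma},}
\be
\label{eq:main}
R^B(\vec r\,)=\int e^{i\vec q\cdot\vec r}\;
\mathcal C\big[d\hat R^{(2)}(\vec q\,)\,U_{\vec q}\big]\,U_{\vec q}\,.
\ee

With the quantization axis along $\vec q\neq0$ we have $U_{\vec q}=(-1)^m$. Writing $\hat R=\hat R^{(2)}$, the formula becomes
\begin{align}
\hat R^B_{00}&=\hat R_{22}+\hat R_{-2,-2}-\tfrac13\hat R_{00},\nn\\
\hat R^B_{11}&=\hat R_{11}-\tfrac23\hat R_{00}-\hat R_{22}+\hat R_{-2,-2},\nn\\
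\hat R^B_{10}&=\tfrac1{\sqrt3}(\hat R_{10}-2\hat R_{0,-1})+\sqrt2\,\hat R_{-1,-2},\\
\hat R^B_{0,-1}&=\tfrac1{\sqrt3}(\hat R_{0,-1}-2\hat R_{10})+\sqrt2\,\hat R_{21},\nn\\
\hat R^B_{1,-1}&=\sqrt{\tfrac23}\,(\hat R_{20}+\hat R_{0,-2})-\hat R_{1,-1}.\nn
\end{align}
The other entries follow by reversing the signs of all indices.

The reconstruction is stable. The squared Hilbert-Schmidt norms of $1$, $S_z$, $Q_{zz}$ are $5$, $10$, $14$ for spin 2 and $3$, $2$, $\frac23$ for spin 1. Thus $\mathcal C$ multiplies the orthonormal multipole components of ranks $0$, $1$, $2$ by $\sqrt{5/3}$, $\sqrt5$, $-\sqrt{7/3}$, and it discards ranks 3 and 4. By Plancherel's theorem, a square-integrable error in the data produces an error
\be
\label{eq:stable}
\|\delta R^B\|_{L^2}\le\sqrt5\,\|\delta R^{(2)}\|_{L^2}.
\ee

For light of one helicity $R^B=R^E$, so Eq.~\eqref{eq:main} returns all eight parameters of Ref.~\cite{ACW}. For Bessel beams with a common cone angle, $R^{(2)}$ does not depend on $z$, and one transverse plane of data suffices.

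\subsection{Spin Density Matrices from $S\to F$ and Higher Transitions}
\label{sec:higher}

We now use transverse magnetic (TM) and transverse electric amplitudes $\alpha$ and $\beta$, defined by $a_{\pm1}=(\pm\alpha+\beta)/\sqrt2$. The recursion relations for Wigner functions~\cite{Varshalovich} turn the sum in Eq.~\eqref{eq:pw} into $u_m(\alpha,\beta)^T$, with the real row vectors
\be
u_m(\theta)=-\sqrt{\frac{2}{\ell(\ell+1)}}
\left(\partial_\theta d^{(\ell)}_{m0},\ \frac{m\,d^{(\ell)}_{m0}}{\sin\theta}\right).
\ee
They obey $u_{-m}(\pi-\theta)=(-1)^{\ell-1}u_m(\theta)$. With $c=\cos\theta$ and $s=\sin\theta$, the dipole rows are
\be
\label{eq:u1}
u_{\pm1}=(\pm c,1)/\sqrt2,\qquad u_0=(s,0),
\ee
and the quadrupole rows are
\begin{align}
\label{eq:u2}
u_{\pm2}&=-s\,(c,\pm1)/\sqrt2,\qquad u_0=(\sqrt3\,sc,0),\nn\\
u_{\pm1}&=(\pm\cos2\theta,c)/\sqrt2 .
\end{align}
Up to a common phase, the rows for $\vec B$ are those of Eq.~\eqref{eq:u1} with their two entries exchanged.

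For $0<|\vec q\,|<2$ choose a frame with polar axis along $\vec q$. The pairs contributing to $\hat R(\vec q\,)$ have directions $(\theta,\phi)$ and $(\pi-\theta,\phi)$, where $\cos\theta=|\vec q\,|/2$ and $\phi$ is arbitrary. Write $\Gamma$ as a $2\times2$ matrix in the $(\alpha,\beta)$ components. Let $G_n(\vec q\,)$ be the measure obtained by integrating $e^{-in\phi}d\Gamma$ over $\phi$. Then
\be
\label{eq:rows}
\hat R^{(\ell)}_{m,-m'}=(-1)^{\ell-1}\,u_m(\theta)\,G_{m+m'}\,u_{m'}^T(\theta).
\ee
The matrices $R^E$ and $R^B$ involve only $G_n$ with $|n|\le2$. We must extract the required parts of these from Eq.~\eqref{eq:rows}.

For $\ell\ge3$ and $m=1,2,3$, and apart from finitely many angles, we can rescale the rows to $u_0=(1,0)$ and $u_{\pm m}=(\pm t_m,1)$. The small-angle expansion of the associated Legendre functions gives
\be
\label{eq:t}
t_m=\frac{\sin\theta\,\partial_\theta d^{(\ell)}_{m0}}{m\,d^{(\ell)}_{m0}}
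=1-\frac{\ell(\ell+1)}{2m(m+1)}\theta^2+O(\theta^4).
\ee
For a given $n$ write
\be
G_n=\begin{pmatrix}g_1&g_2+g_4\\ g_2-g_4&g_3\end{pmatrix}.
\ee
The data then have the forms
\begin{align}
(t,1)G_n(t',1)^T&=tt'g_1+(t+t')g_2+g_3+(t-t')g_4,\nn\\
(t,1)G_n(1,0)^T&=tg_1+g_2-g_4,
\end{align}
and exchanging $m$ with $m'$ reverses the sign of $g_4$.

For $n=0$, the pairs $(m,m')=(0,0)$ and $(\pm1,\mp1)$ give $g_1$, $g_3$, and $g_4$ whenever $t_1\ne0$. By Eq.~\eqref{eq:u1}, the remaining unknown $g_2$ does not enter $R^E$ or $R^B$ at $n=0$. This step also works for $\ell=2$.

For $n=1,2$, the pairs $(n,0)$ and $(0,n)$ give $g_4$. To find $(g_1,g_2,g_3)$ we use $(1,0)$, $(2,-1)$, $(3,-2)$ when $n=1$, and $(2,0)$, $(1,1)$, $(3,-1)$ when $n=2$. The two coefficient matrices are
\be
\begin{pmatrix}t_1&1&0\\-t_1t_2&t_2-t_1&1\\-t_2t_3&t_3-t_2&1\end{pmatrix},\quad
\begin{pmatrix}t_2&1&0\\t_1^2&2t_1&1\\-t_1t_3&t_3-t_1&1\end{pmatrix}.
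\ee
They have the same determinant,
\begin{align}
\Delta_\ell&=3t_1t_2-t_1^2-t_1t_3-t_2t_3\nn\\
&=-\frac{\ell(\ell+1)}{12}\,\theta^2+O(\theta^4),
\end{align}
where we used Eq.~\eqref{eq:t}. Negative $n$ follows from $t_m\to-t_m$.

Both $\Delta_\ell$ and $t_1$ are nonzero ratios of trigonometric polynomials, so they vanish at only finitely many angles. For regular $\Gamma$, the excluded values of $|\vec q\,|$, including $0$ and $2$, carry no weight. Solving the systems above therefore gives all of $\hat R^E$ and $\hat R^B$. The intensity $\tr R^E$ needs only the step $n=0$.

\medskip\noindent
{\bf Result 2.} {\it Among regular fields, of any degree of coherence, $R^{(\ell)}(\vec r\,)$ for any one $\ell\ge3$ determines both $R^E(\vec r\,)$ and $R^B(\vec r\,)$. For $\ell=2$ it determines $R^B(\vec r\,)$ and $\tr R^E(\vec r\,)$.}

\subsection{The Light Field from the Atomic Polarization Alone}

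We next give up knowledge of the excitation probability, and ask what the normalized matrix $\rho^{(\ell)}$ says about a coherent field when $\ell\ge2$.

Let $\vec E$ and $\vec E'$ be nonzero bounded fields with the same $\rho^{(\ell)}$ on a nonempty open set. Let $K$ and $K'$ be their spectra, that is, the supports of their Fourier transforms. By Eq.~\eqref{eq:inverse} these are also the spectra of $\psi$ and $\psi'$. The amplitudes extend to entire functions on $\mathbb C^3$, where they remain parallel. Thus $\psi'=f\psi$, with $f$ holomorphic wherever $\psi\neq0$. Define the Wronskian
\be
\label{eq:W}
W=\psi\otimes\nabla\psi'-\psi'\otimes\nabla\psi=\psi\otimes\psi\otimes\nabla f .
\ee
It is bounded on $\mathbb R^3$, and its spectrum lies in $K+K'$. If $W=0$, then $\vec E'$ is a constant multiple of $\vec E$. We therefore suppose $W\ne0$.

The method is to go to distant complex positions at which $\psi$ and $W$ both look like single plane waves. We omit vector arrows for the rest of this subsection. For a function $\Phi$ with compact spectrum, let $H_\Phi(y)$ be the maximum of $p\cdot y$ over $p$ in the spectrum. This convex function is differentiable for almost every $y\in\mathbb R^3$. At such $y$ the maximum is attained only at $p_\Phi(y)=\nabla H_\Phi(y)$.

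\medskip\noindent
{\bf Lemma.} {\it Take finitely many nonzero bounded vector functions $\Phi$ with compact spectra. For almost every $y$ there are points $\zeta_j\in\mathbb C^3$, common to all of them, and unit vectors $\chi_\Phi$ such that}
\be
\label{eq:lemma}
\frac{\partial^\gamma\Phi(\zeta_j)}{|\Phi(\zeta_j)|}\longrightarrow
\big(ip_\Phi(y)\big)^\gamma\chi_\Phi,\qquad|\gamma|\le2 .
\ee

\noindent{\it Proof.}
We use two classical facts about bounded scalar functions with compact spectra~\cite{Hormander,Boas}. The Paley-Wiener and Phragm\'en-Lindel\"of theorems give
\be
\label{eq:PW}
|F(x-i\eta)|\le\|F\|_\infty\,e^{H_F(\eta)},\qquad x,\eta\in\mathbb R^3,
\ee
so the derivatives of $F$ are also bounded on $\mathbb R^3$. The Titchmarsh-Lions theorem of supports gives $H_{F_1F_2}=H_{F_1}+H_{F_2}$.

Let $F$ run over the components of the $\Phi$'s and of their first derivatives, omitting those that vanish identically. Fix $y\neq0$ at which all $H_F$ and $H_\Phi$ are differentiable, and put $P=\prod F$.

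No bound $\sup_x|P(x-i\tau y)|\le e^{a\tau}$ with $a<H_P(y)$ can hold for all large $\tau$. If it did, a test function $\varphi$ supported in $p\cdot y>a+\sigma$, with $\sigma>0$, would satisfy
\be
\langle\hat P,\varphi\rangle=\langle e^{\tau p\cdot y}\hat P,e^{-\tau p\cdot y}\varphi\rangle=O(\tau^4e^{-\sigma\tau})\to0,
\ee
which would force $H_P(y)\le a$. Hence there are points $z_j=x_j-i\tau_jy$, with $\tau_j\to\infty$, at which $\ln|P|\ge\tau_j\sum_FH_F(y)-o(\tau_j)$. Since each factor obeys Eq.~\eqref{eq:PW}, each also obeys
\be
\label{eq:lower}
\ln|F(z_j)|\ge\tau_jH_F(y)-\delta_j^2\tau_j ,
\ee
where we may choose $\delta_j\to0$ with $\delta_j\tau_j\to\infty$.

On the unit ball of $\mathbb C^3$ consider the subharmonic functions
\be
w_j(\xi)=\frac{\ln|F(\zeta)e^{-ip_F\cdot\zeta}|}{\delta_j\tau_j},
\qquad\zeta=z_j+\delta_j\tau_j\xi .
\ee
Equation~\eqref{eq:PW} and the differentiability of $H_F$ at $y$ give $w_j\le o(1)$ uniformly. Equation~\eqref{eq:lower} gives $w_j(0)\ge-\delta_j$. By the mean value inequality, $w_j\to0$ in $L^1$.

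The positive measures $\nabla^2w_j$ then tend to zero in mass on each smaller ball. There $w_j$ is the sum of their Newton potential and a harmonic function. The potential and its gradient tend to zero locally in $L^1$, because the Newton kernel and its gradient are locally integrable. The harmonic part then tends to zero locally, together with its derivatives. Thus $\nabla w_j\to0$ locally in $L^1$.

Pass to a subsequence along which $w_j$ and $\nabla w_j$ tend to zero almost everywhere, for every $F$. Choose a point $\xi$ of convergence, and let $\zeta_j=z_j+\delta_j\tau_j\xi$. At these points
\be
\partial_aF/F\to i\,p_{F,a},\qquad \tau_j^{-1}\ln|F|\to H_F(y).
\ee

Now let $F$ be a component of $\Phi$, and write $\partial_b\partial_aF/F=(\partial_b\partial_aF/\partial_aF)(\partial_aF/F)$. If $p_{F,a}=0$, the limit is zero, trivially so when $\partial_aF\equiv0$. Otherwise $p_F$ belongs to the spectrum of $\partial_aF$, so $p_{\partial_aF}=p_F$. In both cases the limit is $-p_{F,a}p_{F,b}$.

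Components with $H_F(y)<H_\Phi(y)$ are exponentially small relative to $|\Phi(\zeta_j)|$. The others have $p_F=p_\Phi$. A subsequence along which each $\Phi/|\Phi|$ converges now gives Eq.~\eqref{eq:lemma}. $\square$

\medskip
Apply the lemma to $\psi$ and $W$, and write $k=p_\psi(y)$, $p=p_W(y)$, and $\chi=\chi_\psi$. Equation~\eqref{eq:L} gives $L(k)\chi=0$, so $\chi\in V_k$. Choose $m$ with $\chi_m\neq0$ and differentiate $\partial_af=W_{mma}/\psi_m^2$. Along $\zeta_j$ we find
\be
\frac{\partial_af}{|\nabla f|}\to v_a,\qquad
\frac{\partial_b\partial_af}{|\nabla f|}\to i\kappa_bv_a,\qquad \kappa=p-2k,
\ee
where $v$ is a complex unit vector. Next expand $L(-i\nabla)(f\psi)=0$ by the product rule. The term with $f$ undifferentiated vanishes. Dividing the rest by $|\nabla f||\psi|$ and taking the limit gives
\be
\label{eq:limit}
\sum_a v_a\Big[\partial_aL(k)+\tfrac12\sum_b\kappa_b\,\partial_a\partial_bL\Big]\chi=0 .
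\ee

Suppose first that $\kappa=0$, and take the $z$ axis along $k$. Equation~\eqref{eq:limit} says that $v_z=0$ and $\{S\cdot v,S_z\}\chi=0$. Write $S\cdot v=v_-S_++v_+S_-$ and $\chi=a\ket1+b\ket{-1}$. The components with $m=2,-2,0$ give
\be
av_-=0,\qquad bv_+=0,\qquad av_+=bv_- .
\ee
Since $(a,b)\ne0$, these force $v=0$, a contradiction. This step uses the sublevels $m=\pm2$, which a dipole transition lacks.

Hence $\kappa\ne0$. The symmetry of second derivatives makes $v$ a multiple of $\kappa$. As $L$ is quadratic, Eq.~\eqref{eq:limit} becomes $[L(k+\kappa)-L(k)]\chi=0$. Thus $k'=p-k$ is a real unit vector different from $k$, and $\chi\in V_k\cap V_{k'}$.

To see when this is possible, we use Majorana's representation~\cite{Majorana}, in which a spin-$\ell$ state is a form of degree $\ell$ on the conic $\nu\cdot\nu=0$. By Eq.~\eqref{eq:T}, a common state means
\be
(\nu\cdot k)^{\ell-1}(\nu\cdot\epsilon)=(\nu\cdot k')^{\ell-1}(\nu\cdot\epsilon')
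\ee
on the conic, with $\epsilon\perp k$ and $\epsilon'\perp k'$. A linear form has two zeros there, and they fix it up to a factor. If $k'\ne\pm k$, then $\nu\cdot k$ and $\nu\cdot k'$ have no common zero, because $k\times k'$ is not null. So $\nu\cdot\epsilon'$ must supply all $2(\ell-1)$ zeros of $(\nu\cdot k)^{\ell-1}$. This requires $\ell=2$ and $\epsilon'\parallel k$, and hence $k\cdot k'=0$. For almost every $y$ we therefore have
\be
\label{eq:alt}
p=0,\qquad\text{or}\qquad \ell=2,\ \ |p|^2=2,\ \ p\cdot k=1 .
\ee

The second possibility does not arise for $\ell\ge3$. Since $p\in K+K'$, it also does not arise if no vector of $K$ is perpendicular to a vector of $K'$.

It is excluded as well when $E$ has finite power. For $y\in K$ we have $k(y)=y$, so the second possibility gives $H_W(y)=1$. A Lipschitz function on the sphere has zero tangential gradient almost everywhere on a level set. At almost all such $y$ we would then have $p=y$, contrary to $|p|^2=2$. Thus $H_W=0$ almost everywhere on $K$. For a square-integrable angular amplitude, every neighborhood of a point of $K$ meets $K$ in positive area, so $H_W=0$ on all of $K$ by continuity. It follows that $p(y)\cdot k(y)\le0$ in every direction $y$, which rules out $p\cdot k=1$.

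In each of these three cases $\nabla H_W=0$ almost everywhere. The spectrum of $W$ is then $\{0\}$, and since $W$ is bounded it is a nonzero constant. By Eq.~\eqref{eq:W}, $\psi$ and $\psi'$ are everywhere multiples of one fixed state $\chi_0$. By Eq.~\eqref{eq:L}, $\chi_0\in V_k$ for every $k\in K\cup K'$. Any two such directions are parallel, antiparallel, or (for $\ell=2$) perpendicular. They are therefore finite in number, which is impossible at finite power. In the other two cases they all lie along one axis $n$. Since $T_\ell(-n)=\pm T_\ell(n)$, both fields then have the form
\be
\label{eq:standing}
\epsilon\,\big(A_+e^{in\cdot r}+A_-e^{-in\cdot r}\big)
\ee
with the same $\epsilon$ and $n$. We have proved the following.

\medskip\noindent
{\bf Result 3.} {\it Let two nonzero bounded coherent fields $E$ and $E'$ give the same $\rho^{(\ell)}$ on a nonempty open set, for one $\ell\ge2$.

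(a) If $E$ has finite power, then $E'$ is a constant multiple of $E$.

(b) If $\ell\ge3$, the same holds with no condition on the power, unless both fields have the form \eqref{eq:standing} with common $\epsilon$ and $n$. In every case they have the same $\rho^E$ and $\rho^B$.

(c) Statement (b) also holds for $\ell=2$ if no wave vector of $E$ is perpendicular to one of $E'$.}

\medskip
Part (c) covers all superpositions of coaxial Bessel beams with cone angles $\theta_k<45^\circ$, including the mixed-helicity beams of Ref.~\cite{ACW}.

The field can be written down explicitly where the polarization varies enough. Let $\chi(r)$ be a nonzero column of $\rho^{(\ell)}$ and put $\psi=A(r)\chi$. The Helmholtz equation gives
\be
(1-\rho^{(\ell)})\big(2\,\nabla\ln A\cdot\nabla\chi+\nabla^2\chi\big)=0 .
\ee
This linear system fixes $\nabla\ln A$ wherever the three vectors $(1-\rho^{(\ell)})\partial_a\chi$ are independent. Equation~\eqref{eq:inverse} then gives $E$.

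\subsection{Examples of Beams That an Atom Cannot Distinguish}

Our first example shows that Result 3(a) fails for $\ell=1$. Take $\alpha=0$ and any square-integrable $\beta(\theta)$ independent of $\phi$. The electric field points along the azimuthal unit vector everywhere. All beams in this infinite-dimensional family give the same $\rho^{(1)}$, although their intensity and phase profiles differ. An $S\to D$ transition distinguishes any two of them that are not proportional.

The second example shows that the perpendicularity condition in Result 3(c) cannot be dropped. Take two TM Bessel beams with the same $\alpha(\phi)$, and with cone angles $45^\circ$ and $135^\circ$. By Eq.~\eqref{eq:u2} the amplitudes with $m=\pm1$ vanish, and $\psi'=-e^{-i\sqrt2z}\psi$. The two beams have the same $R^{(2)}$. By Eq.~\eqref{eq:u1}, however, the sign of $E_z$ relative to $\vec E_\perp$ is reversed, and so is the sign of $\rho^E_{0,\pm1}$. These fields are optical analogs of the Lam\'e modes of an elastic plate.

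The third example shows that $\ell\ge3$ is needed to recover $\rho^E$ in Result 2, even at finite power and small aperture. In the notation of Sec.~\ref{sec:higher}, let
\be
N=\begin{pmatrix}c^2&-c^3\\-c^3&2c^2-1\end{pmatrix}.
\ee
The quadrupole rows \eqref{eq:u2} give $u_2Nu_0^T=u_0Nu_2^T=u_1Nu_1^T=0$. The dipole row \eqref{eq:u1} gives $u_1Nu_1^T=-s^4/2$.

Choose a smooth function $h(\phi)$, supported in a short interval, with $\int he^{-in\phi}d\phi=\delta_{n2}$ for $|n|\le4$. This is possible because the exponentials are linearly independent on any interval. Let $b(\vec q\,)$ be a smooth bump supported in a small ball within $0<|\vec q\,|<2$, over which the frames are chosen smoothly. Define a kernel $\delta\Gamma(\vec k_1,\vec k_2)$ as $b\,h\,N$ plus its Hermitian adjoint, the latter being supported at the opposite $\vec q$. By Eq.~\eqref{eq:rows}, $\delta R^{(2)}=0$ and $\delta R^E\ne0$.

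A smooth Hermitian kernel on the sphere is of trace class. Its positive and negative parts are therefore the cross-spectral densities of two partially coherent beams of finite power. These beams have the same $R^{(2)}$, and by Result 2 the same intensity, but different $\rho^E$. Taking $|\vec q\,|$ and the two supports small confines both beams to an arbitrarily narrow cone.

\section{Summary}

The correspondence between the polarizations of light and atom extends beyond dipole transitions, as a relation between spatial maps. An $S\to D$ transition gives the magnetic spin density matrix through the closed formula \eqref{eq:main}, for any degree of coherence. The $S\to F$ transition is the lowest higher-multipole transition that also gives the electric matrix for all regular fields, and every higher one does the same. For coherent beams of finite power, the normalized polarization in any transition with $\ell\ge2$ fixes the whole field up to a constant, whereas the dipole polarization does not.

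These statements assume weak excitation of a localized atom and knowledge of its full excited-state density matrix. We have proved a stability estimate only for Eq.~\eqref{eq:main}; the other results establish uniqueness for exact data. We have also not classified all $S\to D$ ambiguities of infinite-power fields with perpendicular wave vectors.

\end{document}
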